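# The Jacobi identity for φ-coordinated modules from the binomial theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Li and Pei proved a Jacobi-type identity and a commutator formula for $\phi_\epsilon$-coordinated modules over a vertex algebra. We give a short, self-contained proof. Tested against $x^ay^b(x-y)^c$, the identity reduces to the module axiom when $a$ is large. By skew-symmetry it also holds when $b$ is large. By the binomial theorem, these two kinds of test function span all the others. The proof does not use locality on the module, injectivity of the substitution $x=\phi(y,t)$, or the three-term delta-function identity. It applies to every nontrivial associate $\phi$.

## 1. The theorem

All vector spaces are over $\mathbb C$. We write $\operatorname{Res}_x$ for the coefficient of $x^{-1}$, and
$$\delta(x)=\sum_{n\in\mathbb Z}x^n,\qquad W((x,y))=W[[x,y]][x^{-1},y^{-1}].$$
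Inside a delta function, a binomial is expanded in nonnegative powers of its second summand.

Put $K=\mathbb C((y))$, fix a nonzero $p\in K$, and set
$$\partial=p(y)\frac{d}{dy},\qquad \phi=\phi(y,t)=e^{t\partial}y=y+p(y)t+\cdots\in K[[t]].$$
The choice $p=y^\epsilon$ with $\epsilon\in\mathbb Z$ gives the associate $\phi_\epsilon$ of [BLP]. For $P\in W((x,y))$, the substitution $x=\phi$ means
$$P(\phi,y)=\sum_{i\ge0}\frac{(\phi-y)^i}{i!}\,\frac{\partial^iP}{\partial x^i}(y,y)\in W((y))[[t]].$$

Let $(V,Y,\mathbf 1)$ be a vertex algebra, with $Y(u,t)=\sum_n u_nt^{-n-1}$. Following Li [L2], a **$\phi$-coordinated $V$-module** is a vector space $W$ with a linear map
$$V\to\operatorname{Hom}(W,W((x))),\qquad u\mapsto Y_W(u,x)=:u(x),$$
such that $\mathbf 1(x)=\mathrm{id}_W$ and the following holds. For $u,v\in V$ there is an integer $k\ge0$ such that, for every $w\in W$,
$$
\begin{aligned}
P(x,y)&:=(x-y)^k\,u(x)v(y)w\ \in W((x,y)),\\
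P(\phi,y)&=(\phi-y)^k\,Y_W(Y(u,t)v,y)w .
\end{aligned}\tag{1}
$$

Let $f(y,z)\in zK[[z]]$ be the series determined by
$$\frac{\partial f}{\partial z}=\frac{y}{p(y(1+z))}.$$

**Theorem.** *Let $W$ be a $\phi$-coordinated $V$-module. For all $u,v\in V$,*
$$
\begin{aligned}
&(yz)^{-1}\delta\Big(\frac{x-y}{yz}\Big)u(x)v(y)-(yz)^{-1}\delta\Big(\frac{y-x}{-yz}\Big)v(y)u(x)\\
&\qquad\qquad=x^{-1}\delta\Big(\frac{y(1+z)}{x}\Big)\,Y_W\big(Y(u,f(y,z))v,\,y\big)
\end{aligned}\tag{2}
$$
*and*
$$
[u(x),v(y)]=\sum_{j\ge0}\frac1{j!}\,Y_W(u_jv,y)\ \partial^{\,j}\Big(p(y)\,x^{-1}\delta\Big(\frac yx\Big)\Big).\tag{3}
$$

For $p=y^\epsilon$ we have $p(y)x^{-1}\delta(y/x)=x^{\epsilon-1}\delta(y/x)$, and
$$f(y,z)=y^{1-\epsilon}\,\frac{(1+z)^{1-\epsilon}-1}{1-\epsilon}\quad(\epsilon\ne1),\qquad f(y,z)=\log(1+z)\quad(\epsilon=1).$$
With $x=x_1$ and $y=x_2$, this case is exactly the main theorem of Bai, Li and Pei [BLP, Theorem 3.19], for every integer $\epsilon$ and with no further assumption on $V$ or $W$. Their results on local subsets and on Novikov algebras are neither used nor reproved here.

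## 2. Earlier proofs, and what is new

For ordinary modules ($p=1$), the theorem says that weak associativity implies the Jacobi identity. This is due to Li [L1]; see also [LL, Theorem 4.4.5]. Li treated $p=y$ in [L2, §5], and Bai, Li and Pei treated $p=y^\epsilon$. Chen, Liao, Tan and Wang extended the result to general $p$ [CLTW, Lemma 2.5 and Proposition 3.5], using the same locality statement and the same delta-function lemma.

The simplest proof I know that covers all $\epsilon$ is the one in [BLP]. Including the results it imports, it has six ingredients:

1. skew-symmetry of $V$ and the translation formula on $W$ [L2, Lemma 3.7];
2. independence of (1) from the choice of $k$ [L2, Lemma 3.6];
3. injectivity of $P\mapsto P(\phi,y)$, proved in [L2, Lemma 2.7] by an induction on differential operators and a Vandermonde argument;
4. locality of the fields on $W$, deduced from 1–3 [BLP, Proposition 3.13];
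5. the three-term delta-function identity and the delta-function substitution rules, which turn locality and (1) into (2) [BLP, Lemma 3.16];
6. a change of variable in a formal residue.

For $p=1$, Robinson [R] replaces locality by "weak skew-associativity". His argument still identifies a common numerator for the series involved and then applies the three-term identity.

**What is new is the proof, not the statement.** We keep ingredients 1 and 6, and prove both in a few lines. Ingredients 2–5 are not needed. The reason is that we never have to identify $u(x)v(y)$ and $v(y)u(x)$ as expansions of the same object. Instead we split each test function into pieces, on each of which one of the two products contributes zero. The tools are an integration by parts, division by $x-y$, and the binomial theorem. Locality becomes a corollary.

These tools have precedents.

- Testing the Jacobi identity against rational functions goes back to [FLM].
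- Step 2 below is the integration by parts that makes Borcherds' Lie bracket [B] antisymmetric. Using associativity together with its mirror image is the theme of [R].
- Step 3 is an iterate of the recursion among Borcherds identities noted by Matsuo and Nagatomo [MN, §3.2]. They start that recursion from a commutativity condition and an associativity condition.
- Similar binomial splittings occur in Dong's lemma (see [L1]) and in commutator computations for higher Zhu algebras ([DLM]; see also [X, Lemma 3.3]).

## 3. Three elementary facts

**Taylor's formula.** Since $\partial$ is a derivation, $e^{t\partial}$ is an automorphism of the field $K((t))$, with inverse $e^{-t\partial}$. It acts compatibly on the $K((t))$-vector space $W((y))((t))$. Thus $e^{t\partial}y^n=\phi^n$ for all $n\in\mathbb Z$. Summing termwise gives $e^{t\partial}h(y)=h(\phi)$ for $h$ in $K$ or $W((y))$. In particular, with a prime denoting $d/dt$,
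$$\phi'=e^{t\partial}p=p(\phi).\tag{4}$$

**Change of variable.** If $\zeta\in K[[t]]$ has order exactly one in $t$, then
$$\operatorname{Res}_t\,h(\zeta)\,\zeta'=\operatorname{Res}_z\,h(z)\qquad\text{for }h\in W((y))((z)).\tag{5}$$
Indeed, the nonnegative powers of $z$ contribute to neither side. For $n\le-2$ the series $\zeta^n\zeta'$ is a derivative, so it has no residue. Finally, $\zeta'/\zeta\in t^{-1}+K[[t]]$.

**Skew-symmetry.** In any vertex algebra,
$$Y(u,t)v=Y\big(Y(v,-t)u,\,t\big)\mathbf 1.\tag{6}$$
This is the familiar formula $Y(u,t)v=e^{t\mathcal D}Y(v,-t)u$. The appendix derives it from the axioms.

From now on fix $w\in W$, and write
$$I_{u,v}(t)=Y_W(Y(u,t)v,y)w\ \in W((y))((t)).$$
Taking $v=\mathbf 1$ in (1) and dividing by $(\phi-y)^k\neq0$ gives
$$Y_W(Y(u,t)\mathbf 1,y)w=u(\phi)w=e^{t\partial}u(y)w\qquad\text{for every }u\in V.$$
Applying this to each coefficient of $Y(v,-t)u$ and using (6), we get
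$$I_{u,v}(t)=e^{t\partial}I_{v,u}(-t).\tag{7}$$

## 4. The proof

Let $\mathcal R=\mathbb C[x^{\pm1},y^{\pm1},(x-y)^{-1}]$. It is spanned by the functions $x^ay^b(x-y)^c$ with $a,b,c\in\mathbb Z$. The map $\iota_{x,y}$ expands $(x-y)^c$ in nonnegative powers of $y$, and $\iota_{y,x}$ expands it in nonnegative powers of $x$.

**Proposition.** *For all $u,v\in V$ and $g\in\mathcal R$,*
$$
\operatorname{Res}_x\Big((\iota_{x,y}g)\,u(x)v(y)w-(\iota_{y,x}g)\,v(y)u(x)w\Big)
=\operatorname{Res}_t\ g(\phi,y)\,\phi'\,I_{u,v}(t).\tag{8}
$$

*Proof.* Let $J_{u,v}(g)\in W$ be $\operatorname{Res}_y$ of the difference between the left and right sides of (8). It is linear in $g$. Since $g$ may be multiplied by any power of $y$, it suffices to prove that $J_{u,v}=0$.

**Step 1. There is an $N$ such that $J_{u,v}\big(x^ay^b(x-y)^c\big)=0$ for all $a\ge N$ and all $b,c$.**

Take $k$ and $P$ from (1). Choose $N$ so that neither $x^Nu(x)w$ nor $x^NP$ contains a negative power of $x$. Let $g=x^ay^b(x-y)^c$ with $a\ge N$.

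The second product in (8) has no negative power of $x$, so its residue is zero. Put $n=c-k$ and $Q=x^ay^bP\in W[[x,y]][y^{-1}]$. By (1), what remains of (8) is
$$\operatorname{Res}_x\ \iota_{x,y}(x-y)^n\,Q(x,y)=\operatorname{Res}_t\ (\phi-y)^n\,Q(\phi,y)\,\phi'.\tag{9}$$

We prove (9) for every $Q\in W[[x,y]][y^{-1}]$, by descending induction on $n$. For $n\ge0$ both sides vanish. For $n<0$, write
$$Q=Q(y,y)+(x-y)Q_1,\qquad Q_1\in W[[x,y]][y^{-1}].$$
The first summand contributes $Q(y,y)$ to each side if $n=-1$, and zero otherwise. On the right this is (5) with $\zeta=\phi-y$. The second summand is the case $n+1$.

**Step 2. $J_{u,v}(g)=-J_{v,u}(g^*)$, where $g^*(x,y)=g(y,x)$.**

For the contribution of the left side of (8), this is just a renaming of $x$ and $y$. For the right side, put
$$G(t)=p(y)\,p(\phi)\,g(\phi,y)\,I_{u,v}(t),\qquad H(t)=p(y)\,p(\phi)\,g(y,\phi)\,I_{v,u}(t).$$
By (4), we must show that
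$$\operatorname{Res}_y\operatorname{Res}_t\,G(t)/p(y)=-\operatorname{Res}_y\operatorname{Res}_t\,H(t)/p(y).$$

The automorphism $e^{t\partial}$ sends $y$ to $\phi(y,t)$ and $\phi(y,-t)$ to $y$. Together with (4) and (7), this gives $G(t)=e^{t\partial}H(-t)$. For every $h\in W((y))$ we have $\operatorname{Res}_y(\partial h)/p=\operatorname{Res}_y\,dh/dy=0$. Hence
$$\operatorname{Res}_y\,G(t)/p(y)=\operatorname{Res}_y\,H(-t)/p(y).$$
Taking the coefficient of $t^{-1}$ gives the claim.

**Step 3. $J_{u,v}=0$.**

Choose $N$ so that Step 1 holds for both $(u,v)$ and $(v,u)$. By Steps 1 and 2, $J_{u,v}$ kills $x^ay^b(x-y)^c$ whenever $a\ge N$ or $b\ge N$.

Now let $a,b,c$ be arbitrary, and take an integer $m\ge0$ with $a+b+m\ge2N$. The binomial theorem gives
$$x^ay^b(x-y)^c=\sum_{i=0}^m(-1)^i\binom mi\,x^{a+m-i}\,y^{b+i}\,(x-y)^{c-m}.$$
In each term the exponents of $x$ and $y$ add up to at least $2N$, so one of them is at least $N$. Thus $J_{u,v}$ kills every term. ∎

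*Proof of the Theorem.* Both formulas are generating series for (8).

For (3), take $g=x^m$. Since $\phi^m\phi'=e^{t\partial}(p(y)y^m)$, equation (8) becomes
$$\operatorname{Res}_x\,x^m[u(x),v(y)]w=\sum_{j\ge0}\frac{\partial^{\,j}\big(p(y)y^m\big)}{j!}\,Y_W(u_jv,y)w .$$
Multiplying by $x^{-m-1}$ and summing over $m\in\mathbb Z$ gives (3).

For (2), apply both sides to $w$, take the coefficient of $x^{-m-1}z^{-n-1}$, and multiply by $y^{n+1}$. The left side becomes the left side of (8) for $g=x^m(x-y)^n$. The right side becomes
$$\operatorname{Res}_z\ \big(y(1+z)\big)^m\,(yz)^n\,y\ I_{u,v}\big(f(y,z)\big).\tag{10}$$
Put $\zeta=\phi/y-1$, which has order one in $t$. The series $f(y,\zeta)$ vanishes at $t=0$ and has derivative $\phi'/p(\phi)=1$, so $f(y,\zeta)=t$. By (5), the residue (10) therefore equals
$$\operatorname{Res}_t\ \phi^m(\phi-y)^n\,\phi'\,I_{u,v}(t).$$
This is the right side of (8) for the same $g$. Since $m$, $n$ and $w$ are arbitrary, (2) follows. ∎

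## 5. Two remarks

**Locality is a consequence.** Suppose that $r\ge0$ and $u_jv=0$ for all $j\ge r$. For $g=x^m(x-y)^r$, the series on the right of (8) has no negative power of $t$. Hence $(x-y)^r[u(x),v(y)]=0$ on $W$.

**The hypothesis can be weakened.** The proof works with one vector $w$ at a time. The Theorem therefore remains true if the exponent $k$ in (1) is allowed to depend on $w$.

## Appendix. Skew-symmetry from the axioms

We derive the standard formula (6) from the definition of a vertex algebra used in [BLP]. That definition consists of the vacuum and creation axioms, locality in $V$, and weak associativity in $V$.

By locality in $V$ there is a $k\ge0$ with
$$S(x,y):=(x-y)^kY(v,x)Y(u,y)\mathbf 1=(x-y)^kY(u,y)Y(v,x)\mathbf 1 .$$
By the creation axiom, $S\in V[[x,y]]$ and $S(0,t)=(-t)^kY(u,t)v$. Weak associativity gives, for some $l\ge0$,
$$(s+t)^l\,S(s+t,t)=(s+t)^l\,s^k\,Y(Y(v,s)u,t)\mathbf 1 .$$
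Multiplication by $s+t$ is injective on $V[[s,t]][s^{-1}]$, so we may cancel $(s+t)^l$. Setting $s=-t$ and dividing by $(-t)^k$ gives (6).

## References

Where an arXiv identifier is given, numbered results refer to the arXiv version.

[BLP] C. Bai, H. Li and Y. Pei, *$\phi_\epsilon$-coordinated modules for vertex algebras*, J. Algebra 426 (2015), 211–242; arXiv:1401.3981.

[B] R. E. Borcherds, *Vertex algebras, Kac–Moody algebras, and the Monster*, Proc. Natl. Acad. Sci. USA 83 (1986), 3068–3071.

[CLTW] F. Chen, X. Liao, S. Tan and Q. Wang, *$(G,\chi_\phi)$-equivariant $\phi$-coordinated modules for vertex algebras*, arXiv:2103.10038.

[DLM] C. Dong, H. Li and G. Mason, *Vertex operator algebras and associative algebras*, J. Algebra 206 (1998), 67–96.

[FLM] I. Frenkel, J. Lepowsky and A. Meurman, *Vertex Operator Algebras and the Monster*, Academic Press, 1988.

[LL] J. Lepowsky and H. Li, *Introduction to Vertex Operator Algebras and Their Representations*, Progress in Mathematics 227, Birkhäuser, 2004.

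[L1] H. Li, *Local systems of vertex operators, vertex superalgebras and modules*, J. Pure Appl. Algebra 109 (1996), 143–195; arXiv:hep-th/9406185.

[L2] H. Li, *$\phi$-coordinated quasi-modules for quantum vertex algebras*, Comm. Math. Phys. 308 (2011), 703–741; arXiv:0906.2710.

[MN] A. Matsuo and K. Nagatomo, *On axioms for a vertex algebra and the locality of quantum fields*, arXiv:hep-th/9706118.

[R] T. J. Robinson, *On replacement axioms for the Jacobi identity for vertex algebras and their modules*, arXiv:0903.3216.

[X] S. Xu, *Twisted $\phi$-coordinated modules for vertex algebras and Zhu's correspondence theorem*, arXiv:2512.01272.
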